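\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\qed}{\hfill\rule{2mm}{3mm}\vspace{4mm}}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\large\bf Gaussian bounds for SPDE with a rough transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a linear parabolic SPDE in divergence form with bounded measurable
coefficients, we find the continuity that the transport noise must have for
Aronson's theorem to hold. Let the noise coefficient have modulus of
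continuity $\omega$, up to a divergence-free part. If
$\int_0^1\omega(r)^2dr/r<\infty$, then a fundamental solution exists and has
Gaussian upper and lower bounds. For every modulus for which this integral
diverges, we construct an equation whose kernel is almost surely singular.
With no continuity at all, both bounds hold for the kernel averaged over a
ball of the diffusive size. The bounds are obtained from one It\^o formula
for a weighted $L^p$-norm, in which $p$ moves from $1$ to $+\infty$ or to
$-\infty$.
\end{abstract}

\section{Introduction}

After the work of Nash \cite{Nash}, Aronson \cite{Ar} proved that the
fundamental solution of a uniformly parabolic equation in divergence form
lies between two Gaussian kernels, even when the coefficients are only
bounded and measurable. The conditional law of a particle in a stochastic
flow, and the filter of a signal which is correlated with its observation,
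solve parabolic equations in which a white noise multiplies the gradient of
the solution. We ask when Aronson's theorem remains true for such equations.
We begin with the precise setting.

Fix $T>0$. Let $W^1,W^2,\dots$ be independent Brownian motions relative to a
filtration $({\cal F}_t)$. Consider on $\RR^d$, $d\ge1$, the stochastic
partial differential equation (SPDE)
\begin{equation}\label{spde}
du=\big[\dv(a\nabla u+bu)+\tilde b\cdot\nabla u+cu\big]dt
+\sum_k\big(\sigma^k\cdot\nabla u+\mu^ku\big)dW^k_t .
\end{equation}
The following Condition (BP) is always in force: {\em the coefficients are
random fields, jointly predictable in $t$ and Borel in $x$. There are
constants $\Lambda$ and $\nu\in(0,1]$ such that
$|a|,|b|,|\tilde b|,|c|,|\sigma|,|\mu|\le\Lambda$, with the $\ell^2$-norm in
the index $k$, and}
\[
a\xi\cdot\xi-\frac12\sum_k(\sigma^k\cdot\xi)^2\ge2\nu|\xi|^2,
\qquad\xi\in\RR^d .
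\]
For $s\in[0,T)$ and $f\in L^2(\Omega,{\cal F}_s;L^2(\RR^d))$, there is a
unique variational solution $u=u^f$ on $[s,T]$ with $u(s)=f$. It is
continuous in $L^2(\RR^d)$,
\begin{equation}\label{energy}
\EE\sup_{t\in[s,T]}\|u(t)\|_2^2+\EE\int_s^T\|\nabla u(t)\|_2^2dt
\le C\,\EE\|f\|_2^2,
\end{equation}
and $u\ge0$ if $f\ge0$; see \cite{KR} and \cite{Kr}. Initial data will be
nonrandom from now on. A {\em fundamental solution} from time $s$ is a
jointly measurable random field $\Gamma(t,x;s,y)\ge0$ with two properties.
For a.e.\ $y$, it solves (\ref{spde}) in $(t,x)$ on every interval $[s',T]$
with $s'>s$. For every $t\in(s,T]$ and $f\in L^1\cap L^2$,
\begin{equation}\label{rep}
u^f(t,x)=\int\Gamma(t,x;s,y)f(y)\,dy\qquad\mbox{for a.e. }x,\mbox{ a.s.}
\end{equation}

When $\sigma$ is smooth, its stochastic flow and the It\^o--Wentzell formula
turn (\ref{spde}) into a PDE with random coefficients (see Kunita
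\cite{Ku}). The result closest to ours was obtained in this way by Pascucci
and Pesce \cite{PP}. They constructed a classical fundamental solution, with
two-sided Gaussian bounds centered along the flow, for equations in
nondivergence form in which $a$ is H\"older continuous and $\sigma$ has three
derivatives. Agresti, Sauerbrey and Veraar \cite{ASV} used the flow to prove
De Giorgi--Nash--Moser estimates for measurable $a$ and smooth $\sigma$. For
measurable $\sigma$, Dareiotis and Gerencs\'er (\cite{DG1}, \cite{DG2})
proved $L^\infty$-estimates and a weak Harnack inequality in probability. As
far as we know, the existence of a fundamental solution and its Gaussian
bounds have remained {\em open} when $\sigma$ is too rough to generate a
flow of diffeomorphisms.

Section 2 contains the It\^o formula on which our bounds rest. We derive the
upper bound from it in Section 3. In Section 4 we derive the lower bound and
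construct $\Gamma$. The singular examples are given in Section 5.

To state the theorem, call $\omega:[0,\infty)\to[0,\infty)$ a {\em modulus}
if it is continuous, concave and nondecreasing, with $\omega(0)=0$. Condition
(M$_\omega$) is the following: {\em almost surely, for every $t$, there are
vector fields $\tilde\sigma=(\tilde\sigma^k)$ on $\RR^d$ such that}
\[
\dv\sigma^k(t,\cdot)=\dv\tilde\sigma^k\ \mbox{ \em as distributions},\qquad
|\tilde\sigma(x)-\tilde\sigma(x')|\le\omega(|x-x'|).
\]
Write $\varphi_t$ for the centered normal density on $\RR^d$ with covariance
$tI$. For a random function $v$ on $\RR^d$, we consider the bounds
\begin{equation}\label{bounds}
\begin{gathered}
K_-^{-1}\varphi_{(t-s)/C}(x-y)\le v(x)\le K_+\varphi_{C(t-s)}(x-y)
\quad\mbox{for a.e. }x,\mbox{ a.s.},\\
\EE K_+^n+\EE K_-^\delta\le C,
\end{gathered}
\end{equation}
where $K_\pm$ are positive random variables which do not depend on $x$.

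\begin{thm}\label{main}
Assume (BP) and let $0\le s<T$.\\
i) Let $t\in(s,T]$, $y\in\RR^d$, and let $f$ be the uniform probability
density on the ball $B(y,\sqrt{t-s})$. Then $v=u^f(t,\cdot)$ satisfies
(\ref{bounds}) with $n=1$. The constants $C$ and $\delta>0$ depend only on
$d,\nu,\Lambda,T$.\\
ii) Assume also (M$_\omega$), where
\begin{equation}\label{dini}
\int_0^1\frac{\omega(r)^2}{r}\,dr<\infty .
\end{equation}
Then a fundamental solution from time $s$ exists. For a.e.\ $y$, every
$t\in(s,T]$ and every $n\ge1$, the function $v=\Gamma(t,\cdot\,;s,y)$
satisfies (\ref{bounds}). The constants $C$ and $\delta>0$ depend only on
$d,\nu,\Lambda,T,\omega,n$.\\
iii) Let $\omega$ be any modulus for which (\ref{dini}) fails. There is a
nonrandom function $\sigma(t,x)$, with $|\sigma|\le1$ and with modulus
$\omega$ in $x$, such that
\begin{equation}\label{example}
du=\Delta u\,dt+\sigma\,\partial_1u\,dW^1_t
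\end{equation}
has no fundamental solution from time $0$. More precisely, for each $t>0$
there is a random probability kernel $P_t(x,dy)$ such that
$u^f(t,x)=\int f(y)P_t(x,dy)$ for $f\in C_c(\RR^d)$, and almost surely
$P_t(x,\cdot)$ is singular with respect to Lebesgue measure for a.e.\ $x$.
\end{thm}

Thus (\ref{dini}) is necessary and sufficient for Aronson's theorem to hold
throughout the class defined by (BP) and (M$_\omega$). Part ii) allows any
measurable $a$, and any $\sigma$ which is the sum of a H\"older continuous
field and a measurable divergence-free field. For a modulus which equals
$(\log(1/r))^{-\alpha}$ near zero, the condition is $\alpha>1/2$. The same
integral governs the absolute continuity of elliptic measure in the work of
Fabes, Jerison and Kenig \cite{FJK}.

The variables $K_\pm$ may depend on $(s,t,y)$, but their moment bounds do
not. Some such dependence is unavoidable. If $\sigma\equiv1$ in
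(\ref{example}), then $\Gamma$ is a Gaussian shifted by $W^1_t-W^1_s$, and
$K_-$ is at least a constant times $\exp\{|W^1_t-W^1_s|^2/2(t-s)\}$. This
also shows that $\delta$ cannot be arbitrary.

Let us see where the classical proofs (\cite{Nash}, \cite{FS}) break down.
They use conservation of mass, and they apply each estimate to the adjoint
equation as well. The adjoint of $\sigma\cdot\nabla$ does not map $H^1$ to
$L^2$ when $\sigma$ is rough. As for the mass, (\ref{example}) gives formally
\[
d\int u\,dx=\Big(\int\sigma\,\partial_1u\,dx\Big)dW^1_t .
\]
If $u$ starts from a point mass, then $\|\nabla u(t)\|_1/\|u(t)\|_1$ should
be of order $t^{-1/2}$, which is not square integrable at zero. Part iii)
shows that this divergence can destroy the solution.

We therefore work only forward in time, with a weighted $L^p$-norm whose
exponent leaves $1$ at the rate $|p(t)-1|\gtrsim\omega(\sqrt t)^2$. This
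produces enough dissipation to absorb the noise, at a total cost given by
(\ref{dini}). For deterministic semigroups, differentiating a norm with a
moving exponent is the method of Gross \cite{Gr}, combined with weights by
Davies \cite{Da}. Decreasing exponents occur in Borell's reverse
hypercontractivity \cite{Bo}, and they are used for lower bounds on heat
kernels in \cite{Ba} and \cite{BCL}. Quadratic weights go back to Aronson,
and at $p=0$ our functional is the logarithmic integral of Nash.

We note that the conditional Fokker--Planck equation, given $W$, of a
diffusion $d\eta=\beta(\eta)dt+\sigma_1(\eta)dW+\sigma_2(\eta)dB$ falls under
part ii) if $\beta$ is bounded, $\sigma_1,\sigma_2$ are bounded and
Lipschitz, and $\sigma_2\sigma_2^T$ is uniformly positive definite. So does
the corresponding Zakai equation with a bounded observation function.

\section{Norms with a moving exponent}

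This section collects the estimates common to both bounds. We first
normalize. If $r\le\sqrt T$, then $u(s+r^2t,y+rx)$ solves an equation of the
form (\ref{spde}) with rescaled Brownian motions. It satisfies (BP) with
$(1+T)\Lambda$ in place of $\Lambda$. By concavity, (M$_\omega$) is preserved
with $(1+\sqrt T)\omega$ in place of $\omega$. We keep the names $\Lambda$
and $\omega$ for these enlarged quantities, and take $s=0$. The constants in
this section and in Propositions \ref{upper} and \ref{lower} do not otherwise
depend on $T$.

Let $f\ge0$ be bounded with compact support. Fix $\ep\in(0,1)$ and put
$U=u^f+\ep$. Then $U$ solves (\ref{spde}) with $b,c,\mu$ multiplied by
$u^f/U\in[0,1]$. The new coefficients obey the same bounds, and we denote
them by the same letters. No constant below depends on $\ep$ or $f$.

Let $p\ne0$ and $q>0$ be nonrandom absolutely continuous functions on a
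compact time interval. Let $V(t,x)=q(t)|x|^2+v_0$, where $v_0$ is a constant.
Define
\[
Z_t=\int U^pe^{-V}dx,\qquad\Phi_t=\frac1p\log Z_t,\qquad
\rho=\frac{U^pe^{-V}}{Z_t}.
\]
We write $\av F=\int F\rho\,dx$, and set
\[
g=\frac{\nabla U}{U},\qquad J=\av{|g|^2},\qquad m=\av{|x|^2},\qquad
h^k=\av{\sigma^k\cdot g+\mu^k},\qquad A=\frac q{|p|}.
\]
Observe that
\begin{equation}\label{fisher}
\nabla\rho=(pg-2qx)\rho,\qquad
I:=\int\frac{|\nabla\rho|^2}{\rho}\,dx\le p^2(2J+8A^2m).
\end{equation}

We need two forms of the logarithmic Sobolev inequality (\cite{Gr};
\cite{LL}, Theorem 8.14). Let $\rho$ be a probability density with finite
second moment and $\sqrt\rho\in H^1$. Then
\begin{equation}\label{lsi}
\int\rho\log\rho\,dx\le\lambda I-\frac d2\log\lambda
\qquad\mbox{for all }\lambda>0 .
\end{equation}
If $v_0$ is chosen so that $e^{-V}$ is a probability density, then also
\begin{equation}\label{glsi}
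\int\rho\,(\log\rho+V)\,dx\le\frac1{4q}\int|\nabla(\log\rho+V)|^2\rho\,dx .
\end{equation}
For our $\rho$, the right hand side of (\ref{glsi}) is $p^2J/4q$.

\begin{lemma}\label{ito}
We have $d\Phi=D\,dt+\sum_kh^kdW^k$, where
\begin{equation}\label{drift}
D=\frac{p'}{p^2}\av{\log\rho+V}-\frac{q'}p\,m-(p-1)Q+R-\frac p2|h|^2 .
\end{equation}
Here, with $C_0=C_0(\nu,\Lambda)$,
\begin{equation}\label{QR}
Q\ge\nu J-C_0,\qquad|R|\le C_0(\sqrt J+1)(q\sqrt m+1),\qquad
|h|^2\le2\Lambda^2(J+1).
\end{equation}
\end{lemma}
Proof: We apply It\^o's formula to $Z$, postponing the justification to the
end of the section. Since
\[
\nabla(U^{p-1}e^{-V})=U^{p-1}e^{-V}\big((p-1)g-2qx\big),
\]
an integration by parts gives
\[
\frac{dZ}{pZ}=\Big[\frac{p'}p\av{\log U}-\frac{q'}p\,m-(p-1)Q+R\Big]dt
+\sum_kh^kdW^k,
\]
where
\[
Q=\Big\langle(ag+b)\cdot g-\frac12\sum_k(\sigma^k\cdot g+\mu^k)^2\Big\rangle,
\qquad R=\av{2q(ag+b)\cdot x+\tilde b\cdot g+c}.
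\]
Furthermore,
\[
d\Phi=\frac{dZ}{pZ}-\frac p2|h|^2dt-\frac{p'}{p^2}\log Z\,dt,
\]
and $p\log U-\log Z=\log\rho+V$. This proves (\ref{drift}). The bounds
(\ref{QR}) follow from (BP) and the inequalities of Cauchy--Schwarz and
Young. \qed

The lemma will be used as follows. Let $n>0$ and $\varsigma\in\{1,-1\}$.
Suppose that
\begin{equation}\label{goal}
\varsigma D+\frac n2|h|^2\le k(t)
\end{equation}
for a nonrandom integrable function $k\ge0$. Then
$\exp(n\varsigma\Phi_t-n\int^tk)$ is a nonnegative local supermartingale.
Hence, for $t_1\le t_2$,
\begin{equation}\label{moment}
\EE e^{n\varsigma\Phi_{t_2}}\le
\exp\Big(n\int_{t_1}^{t_2}k\,dt\Big)\,\EE e^{n\varsigma\Phi_{t_1}} .
\end{equation}
The next two lemmas estimate the two terms in (\ref{goal}).

\begin{lemma}\label{away}
Let $v_0=0$ and $p=1+\varsigma\gamma$, where $\gamma>0$ and $\gamma'>0$ a.e.
Put
\[
G=\gamma+\frac1\gamma,\qquad
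e(t)=\frac d2\,\frac{\gamma'}{p^2}\log^+\frac{8\gamma'}{\nu\gamma}.
\]
Then, with $C_1=C_1(\nu,\Lambda)$,
\[
\varsigma D\le-\frac\nu2\gamma J+C_1G(A^2m+1)
-\varsigma\Big(\frac qp\Big)'m+e(t)-\frac{\varsigma p}2|h|^2 .
\]
\end{lemma}
Proof: As $\av V=qm$ and $\varsigma p'=\gamma'$, formula (\ref{drift}) reads
\[
\varsigma D=\frac{\gamma'}{p^2}\av{\log\rho}
-\varsigma\Big(\frac qp\Big)'m-\gamma Q+\varsigma R
-\frac{\varsigma p}2|h|^2 .
\]
Take $\lambda=\nu\gamma/(8\gamma')$ in (\ref{lsi}). By (\ref{fisher}),
\[
\frac{\gamma'}{p^2}\av{\log\rho}\le\frac\nu4\gamma J+\nu\gamma A^2m+e(t).
\]
Since $q\le(1+\gamma)A$, (\ref{QR}) and Young's inequality give
\[
|R|\le\frac\nu4\gamma J+\frac C\gamma(q^2m+1)+C(q\sqrt m+1)
\le\frac\nu4\gamma J+CG(A^2m+1).
\]
Finally, $-\gamma Q\le-\nu\gamma J+C_0\gamma$. Adding these estimates proves
the lemma. \qed

Condition (M$_\omega$) enters only through the following estimate.

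\begin{lemma}\label{noise}
Assume (M$_\omega$). There is $C_2=C_2(d,\Lambda,\omega(1))$ such that, for
all $r\in(0,1]$,
\[
|h|^2\le C_2\,\omega(r)^2\Big(J+\frac1{p^2r^2}\Big)+C_2(A^2m+1).
\]
\end{lemma}
Proof: By (\ref{fisher}),
\[
h^k=\frac1p\int\sigma^k\cdot\nabla\rho\,dx
+\frac{2q}p\av{\sigma^k\cdot x}+\av{\mu^k}.
\]
For a.e.\ $t$, the function $(1+|x|)(\rho+|\nabla\rho|)$ is integrable. As
$\sigma^k-\tilde\sigma^k$ is divergence free and grows at most linearly, we
may replace $\sigma^k$ by $\tilde\sigma^k$ in the first integral. Let
$\tilde\sigma_r$ be a mollification of $\tilde\sigma$ at scale $r$. Then
$|\tilde\sigma-\tilde\sigma_r|\le\omega(r)$ and
$|\dv\tilde\sigma_r|\le C\omega(r)/r$. Therefore, in the $\ell^2$-norm,
\[
\Big|\int\tilde\sigma\cdot\nabla\rho\Big|
\le\Big|\int(\tilde\sigma-\tilde\sigma_r)\cdot\nabla\rho\Big|
+\Big|\int\rho\dv\tilde\sigma_r\Big|
\le\omega(r)\sqrt I+\frac{C\omega(r)}r .
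\]
The other two terms in $h$ have norm at most $2\Lambda A\sqrt m+\Lambda$. Now
use the bound for $I$ in (\ref{fisher}). \qed

It remains to justify It\^o's formula for $Z$. Let $F$ be a $C^2$ function on
$[\ep,\infty)$ with bounded second derivative, and let $w$ be a Lipschitz
weight which decays exponentially together with its gradient. The formula for
$\int F(U)w\,dx$ is standard (cf.\ \cite{Kr}, \cite{DG1}). One mollifies the
equation in $x$, applies the scalar It\^o formula, integrates in $x$, and
removes the mollifier by (\ref{energy}).

For $P>2$, let $F_N(U)$ equal $U^P$ for $U\le N$, and continue it beyond $N$
by its Taylor polynomial of degree two. With $C$ depending only on $P$,
\[
UF_N'\le CF_N,\qquad U^2F_N''\le CF_N,\qquad(F_N')^2\le CF_NF_N''.
\]
Apply the formula to $F_N$ with $w=e^{-|x|}$. Use (BP), the
Burkholder--Davis--Gundy inequality and Gronwall's lemma, and let
$N\to\infty$. On every bounded time interval we obtain
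\[
\EE\sup_t\int U^Pe^{-|x|}dx
+\EE\iint U^{P-2}|\nabla U|^2e^{-|x|}dx\,dt<\infty .
\]
Now truncate $U^{p(t)}$ in the same way and use the weight $e^{-V}$. The
dependence on $t$ only adds the ordinary time derivative of the integrand.
Take $P>\max(2,\sup p)$. As $U\ge\ep$, the integrals just bounded dominate
all the terms, and the truncation can be removed.

\section{Upper bound}

Here the exponent runs from $1$ to $+\infty$ in one unit of time. We record a
fact about its starting rate, which will be needed again in Section 4. Let
\begin{equation}\label{gamma0}
\gamma_0(t)=L\,\omega(\theta\sqrt t)^2+\kappa\sqrt t,\qquad0\le t\le1,
\end{equation}
where $L\ge0$, $\kappa>0$ and $\theta\in(0,1]$. Assume that $L=0$ or that
(\ref{dini}) holds. Concavity gives $r\omega'(r)\le\omega(r)$. Hence
$\gamma_0$ is absolutely continuous, and by Fubini's theorem
\begin{equation}\label{gammafacts}
0<\gamma_0'\le\frac{\gamma_0}t,\qquad\int_0^1\frac{dt}{\gamma_0}<\infty,
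\qquad\int_0^1\gamma_0'\log\frac1t\,dt=\int_0^1\frac{\gamma_0}t\,dt<\infty .
\end{equation}

\begin{prop}\label{upper}
Let $n\ge1$. If $n>1$, assume (M$_\omega$) and (\ref{dini}). There is a
constant $C$ such that, for every bounded probability density $f$ supported
in $B(0,1)$,
\[
\EE\Big(\esssup_x\,e^{|x|^2/C}u^f(1,x)\Big)^n\le C .
\]
\end{prop}
Proof: Let $L=(n-1)C_2/\nu$ and $C_3=C_1+(n-1)C_2$. When $n=1$, all terms
involving $C_2$ or $\omega$ are to be omitted. Take $\theta=\kappa=1$ in
(\ref{gamma0}). For $0\le t<1$, put
\[
\gamma(t)=\frac{\gamma_0(t)}{\sqrt{1-t}},\qquad p=1+\gamma,\qquad
A(t)=\Big(1+C_3\int_t^1G\,dt'\Big)^{-1},\qquad q=pA .
\]
The function $G$ is integrable on $(0,1)$. Thus $0<A(0)\le A\le1$ and
$A'=C_3GA^2$.

The function $e$ of Lemma \ref{away} is also integrable. Indeed,
$\gamma'/\gamma\le1/t+1/(1-t)$. On $(0,1/2)$ we have
$e\le C(\gamma_0'+1)(1+\log(1/t))$, and (\ref{gammafacts}) applies. On
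$(1/2,1)$ we have $e\le C(1-t)^{-1/2}(1+|\log(1-t)|)$.

Use Lemma \ref{away} with $\varsigma=1$, and Lemma \ref{noise} with
$r=\sqrt t$. Since $n-p\le n-1$,
\begin{align*}
D+\frac n2|h|^2
&\le-\frac\nu2\gamma J+\frac{\nu L}2\omega(\sqrt t)^2\Big(J+\frac1t\Big)
+C_3G(A^2m+1)-A'm+e\\
&\le\frac{\nu L\,\omega(\sqrt t)^2}{2t}+C_3G+e .
\end{align*}
The last line is nonrandom and integrable on $(0,1)$. By (\ref{moment}),
$\EE e^{n\Phi_t}\le Ce^{n\Phi_0}$ for all $t<1$.

For a bounded set $S$ of positive measure, H\"older's inequality gives
\[
e^{\Phi_t}=\big\|e^{-A|x|^2}U(t)\big\|_{p(t)}
\ge|S|^{1/p(t)-1}\int_Se^{-|x|^2}U(t,x)\,dx .
\]
Since $u^f$ is continuous in $L^2$ and $S$ is arbitrary, it follows that
\begin{equation}\label{endpoint}
\liminf_{t\uparrow1}e^{\Phi_t}\ge\esssup_x\,e^{-|x|^2}U(1,x).
\end{equation}
Apply Fatou's lemma and let $\ep\to0$. The support of $f$ has not been used
so far, and the same argument works with the weight centered at any point
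$z$. Thus
\[
\Big\|\esssup_x\,e^{-|x-z|^2}u^f(1,x)\Big\|_{L^n(\Omega)}
\le C\int e^{-A(0)|x-z|^2}f(x)\,dx\le Ce^{-A(0)|z|^2/2}.
\]
If $z$ is a point of $\mathbb Z^d$ nearest to $x$, then
$e^{A(0)|x|^2/8}\le Ce^{A(0)|z|^2/4}e^{-|x-z|^2}$. Summing over
$z\in\mathbb Z^d$ completes the proof. \qed

\section{Lower bound and fundamental solution}

We now send the exponent from $1$ to $-\infty$. Parts i) and ii) of Theorem
\ref{main} are deduced at the end of the section. Put
\[
p_0=\min\Big(\frac12,\ \frac\nu{4C_0+16\Lambda^2}\Big).
\]

\begin{prop}\label{lower}
Consider the following two cases.\\
a) $f$ is the indicator function of $B(0,1)$.\\
b) (M$_\omega$) and (\ref{dini}) hold, and $f$ is a bounded probability
density supported in $B(0,1)$.\\
In each case there are constants $\tau\ge1$ and $C$, independent of $f$, such
that
\[
\EE\Big(\esssup_x\frac{e^{-2|x|^2}}{u^f(\tau,x)}\Big)^{p_0}\le C .
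\]
\end{prop}
Proof: We verify (\ref{goal}), with $\varsigma=-1$ and $n=p_0$, on three
consecutive time intervals. The first is used only in case b). On each
interval, $t$ denotes the time elapsed since its left endpoint.

{\em Step 1: from $1$ to $p_0$.} Let $L=2C_2/\nu$. Choose $\theta\in(0,1]$
with $L\omega(\theta)^2\le1/4$, and let
$\kappa=1-p_0-L\omega(\theta)^2\ge1/4$. With $C_4=C_1+C_2$ and $0\le t\le1$,
put
\[
\gamma=\gamma_0,\qquad p=1-\gamma,\qquad
A(t)=\Big(1+C_4\int_0^tG\,dt'\Big)^{-1},\qquad q=pA,\qquad v_0=0 .
\]
Then $p$ decreases from $1$ to $p_0$, and $A'=-C_4GA^2$. By
(\ref{gammafacts}), both $G$ and $e$ are integrable. Use Lemma \ref{away},
and Lemma \ref{noise} with $r=\theta\sqrt t$. Since $(p+p_0)/2\le1$,
\begin{align*}
-D+\frac{p_0}2|h|^2
&\le-\frac\nu2\gamma J
+C_2\omega(\theta\sqrt t)^2\Big(J+\frac1{p_0^2\theta^2t}\Big)
+C_4G(A^2m+1)+A'm+e\\
&\le\frac{C_2\,\omega(\theta\sqrt t)^2}{p_0^2\theta^2t}+C_4G+e .
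\end{align*}
This is integrable by (\ref{dini}). Also
$\Phi_0\ge\log\int fe^{-|x|^2}dx\ge-1$. Write $A_1=A(1)\in(0,1]$. By
(\ref{moment}), at the end of this interval,
\begin{equation}\label{step1}
\EE\Big(\int U^{p_0}e^{-p_0A_1|x|^2}dx\Big)^{-1}\le C .
\end{equation}
In case a), the bound (\ref{step1}) holds at time $0$ with $A_1=1$, and we
start from there.

{\em Step 2: from $p_0$ to $-p_0$.} Keep $q=p_0A_1\le1$ fixed, and choose
$v_0$ so that $e^{-V}$ is a probability density. Let
\[
p(t)=p_0-\frac{\nu q}2\,t,\qquad0\le t\le T_1:=\frac{4}{\nu A_1}.
\]
Suppose first that $p(t)\ne0$. By (\ref{glsi}),
\[
-\frac{p'}{p^2}\av{\log\rho+V}\le\frac\nu8J .
\]
The identity $\int x\cdot\nabla\rho\,dx=-d$ and (\ref{fisher}) give
$2qm=d+p\av{g\cdot x}$. Hence
\[
2q^2m\le dq+|p|q\sqrt{Jm}\le d+\frac{p^2J}4+q^2m,
\]
so that $q\sqrt m\le\sqrt d+p_0\sqrt J/2$. Insert this in (\ref{QR}). Since
$1/2\le1-p\le3/2$, formula (\ref{drift}) yields
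\begin{align*}
-D+\frac{p_0}2|h|^2
&\le\Big(\frac\nu8-\frac\nu2+\frac{C_0p_0}2+2\Lambda^2p_0\Big)J
+C(\sqrt J+1)\\
&\le-\frac\nu4J+C(\sqrt J+1)\le C .
\end{align*}

Thus (\ref{moment}) holds on either side of the time $T_1/2$ at which $p$
vanishes. At that time define $\Phi=\int e^{-V}\log U\,dx$. Because $U\ge\ep$
and $u^f$ is continuous in $L^2$, Taylor's formula in $p$ shows that $\Phi$
is continuous there. Moreover $e^{-p_0\Phi}\le\ep^{-p_0}$ on the whole
interval. By bounded convergence, (\ref{moment}) holds from $0$ to $T_1$. At
the two endpoints, the constant $v_0$ changes $\Phi$ only by $\pm v_0/p_0$.
We conclude from (\ref{step1}) that, at the end of this interval,
\begin{equation}\label{step2}
\EE\int U^{-p_0}e^{-p_0A_1|x|^2}dx\le C .
\end{equation}

{\em Step 3: from $-p_0$ to $-\infty$.} Let $T_2=1/(6C_1)$ and $v_0=0$. For
$0\le t<T_2$, put
\[
p=-\frac{p_0}{\sqrt{1-t/T_2}},\qquad\gamma=1+|p|,\qquad
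A(t)=\Big(\frac1{A_1}-C_1\int_0^tG\,dt'\Big)^{-1},\qquad q=|p|A .
\]
We have $G\le2+|p|$, so $\int_0^{T_2}G\le3T_2$. Therefore $A_1\le A\le2$ and
$A'=C_1GA^2$. The function $e$ is integrable, because
$\gamma'/p^2\le C(T_2-t)^{-1/2}$ and $\gamma'/\gamma\le C/(T_2-t)$. Now
$q/p=-A$ and $p+p_0\le0$. Hence Lemma \ref{away} gives
\[
-D+\frac{p_0}2|h|^2\le C_1G(A^2m+1)-A'm+e=C_1G+e .
\]
By (\ref{moment}) and (\ref{step2}), $\EE e^{-p_0\Phi_t}\le C$ for all
$t<T_2$. Here
\[
e^{-\Phi_t}=\big\|e^{-A|x|^2}/U\big\|_{|p|}
\ge\big\|e^{-2|x|^2}/U\big\|_{|p|}.
\]
Let $\tau$ be the total length of the intervals used, so that
$\tau\ge T_1\ge1$. The argument for (\ref{endpoint}) and Fatou's lemma show
that
\[
\EE\Big(\esssup_x\frac{e^{-2|x|^2}}{u^f(\tau,x)+\ep}\Big)^{p_0}\le C .
\]
Let $\ep\downarrow0$ and use monotone convergence. \qed

We return to the original variables.

{\em Proof of Theorem \ref{main} i):} The upper bound is Proposition
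\ref{upper} with $n=1$, after the rescaling of Section 2 with
$r=\sqrt{t-s}$. For the lower bound take $r=\sqrt{(t-s)/\tau}$. The density
$f$ is at least a constant times $(t-s)^{-d/2}1_{B(y,r)}$. By linearity and
positivity, case a) of Proposition \ref{lower} gives the lower bound with
$\delta=p_0$. \qed

{\em Proof of Theorem \ref{main} ii):} Let $f_{j,y}$ be the uniform
probability density on the dyadic cube of side $2^{-j}$ which contains $y$.
Let $u_{j,y}$ be the solution which starts from $f_{j,y}$ at time $s$. Fix
$t>s$. After rescaling, Proposition \ref{upper} and case b) of Proposition
\ref{lower} show that $u_{j,y}(t)$ satisfies (\ref{bounds}) whenever
$d\,4^{-j}<(t-s)/\tau$. The constants do not depend on $j,y,s,t$.

By linearity, the maps $y\mapsto u_{j,y}(t)$ form a martingale in $j$, with
respect to the dyadic filtration on each unit cube, with values in the
Hilbert space $L^2(\Omega\times\RR^d)$. The upper bound with $n=2$ shows that
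this martingale is bounded uniformly in $j$ and $y$. Hence it converges in
norm for a.e.\ $y$.

Apply this to a sequence of times decreasing to $s$, and use (\ref{energy})
from each of these times. For $y$ outside one null set, and for every $s'>s$,
the sequence $u_{j,y}$ converges on $[s',T]$ in the norm on the left of
(\ref{energy}). The limit $\Gamma(\cdot,\cdot\,;s,y)$ is a nonnegative
solution of (\ref{spde}). As a limit of jointly measurable fields, it has a
jointly measurable version.

If $f$ is a dyadic step function of compact support, then
$u^f(t)=\int u_{j,y}(t)f(y)\,dy$ for all large $j$. Bounded convergence in
$L^2(\Omega\times\RR^d)$ gives (\ref{rep}). Both sides of (\ref{rep}) are
continuous from $L^1\cap L^2$ to $L^2(\Omega\times\RR^d)$, so the identity
holds for every $f\in L^1\cap L^2$.

Finally, fix $t$, and fix $y$ outside the null set. Along a subsequence,
almost surely, $u_{j,y}(t,x)\to\Gamma(t,x;s,y)$ for a.e.\ $x$. The smallest
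admissible $K_\pm$ in (\ref{bounds}) are
\[
\esssup_x\frac{v(x)}{\varphi_{C(t-s)}(x-y)}\qquad\mbox{and}\qquad
\esssup_x\frac{\varphi_{(t-s)/C}(x-y)}{v(x)} .
\]
Both are lower semicontinuous under a.e.\ convergence of $v$. By Fatou's
lemma, $\Gamma(t,\cdot\,;s,y)$ satisfies (\ref{bounds}). \qed

\section{Singular kernels}

It remains to prove Theorem \ref{main} iii). We let $\sigma(t,\cdot)$
oscillate on a scale slightly larger than $\sqrt t$. A solution which starts
near a point then sees an almost constant value of $\partial_1\sigma$, and
its mass behaves like an exponential martingale with divergent quadratic
variation.

Since (\ref{dini}) fails, $\sum_i\omega(2^{-i})^2=\infty$. For $i\ge0$, put
\[
\theta_i=\max\Big\{2^{-i},\
\Big(1+\sum_{l=0}^i\omega(2^{-l})^2\Big)^{-1/2}\Big\},\qquad
r_i=\frac{2^{-i}}{\theta_i}\in[2^{-i},1].
\]
Then $\theta_i\to0$. By the Abel--Dini theorem,
\begin{equation}\label{diverge}
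\sum_i\theta_i^2\omega(r_i)^2\ge\sum_i\theta_i^2\omega(2^{-i})^2=\infty .
\end{equation}
Let $I_i=(4^{-i-1},4^{-i}]$. Let $\phi(t)$ equal $0$ on the first half of
each $I_i$ and $\pi/2$ on the second half. With $c_0=\min(1/2,1/\omega(1))$,
define
\[
\sigma(t,x)=c_0\,\omega(r_i)\sin\Big(\frac{x_1}{r_i}+\phi(t)\Big),
\qquad t\in I_i,
\]
and set $\sigma=0$ at all other times. Then $|\sigma|\le1$, so
(\ref{example}) satisfies (BP). By monotonicity and concavity of $\omega$,
\[
|\sigma(t,x)-\sigma(t,x')|
\le c_0\,\omega(r_i)\min\big(2,|x-x'|/r_i\big)\le\omega(|x-x'|).
\]

Fix a smooth radial probability density $\eta$ supported in $B(0,1)$, and let
$\eta_j(x)=2^{jd}\eta(2^jx)$. In this section $u_{j,y}$ denotes the solution
of (\ref{example}) with initial value $\eta_j(\cdot-y)$ at time $0$.

\begin{lemma}\label{mass}
For every $t>0$ and $y\in\RR^d$, $\int u_{j,y}(t,x)\,dx\to0$ in probability
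as $j\to\infty$.
\end{lemma}
Proof: Choose $i_0\ge0$ with $4^{-i_0}\le t$, and let $j>i_0$. Write
$u=u_{j,y}$ and $M_s=\int u(s,x)\,dx$. Taking expectations in
(\ref{example}), we see that $\EE u$ solves the heat equation. Thus
\begin{equation}\label{first}
\EE M_s=1,\qquad\EE\int|x-y|\,u(s,x)\,dx\le C(2^{-j}+\sqrt s).
\end{equation}
The energy estimate with the weights $e^{|x|\wedge N}$, $N\to\infty$, gives
$\sup_{s\le t}\EE\int u^2e^{|x|}dx<\infty$. On $[4^{-j},t]$ the function
$\partial_1\sigma$ is bounded. We may therefore test the equation with
cutoff functions increasing to $1$. On this interval, $M$ is a nonnegative
continuous square integrable martingale, and
\[
dM_s=-\Big(\int u\,\partial_1\sigma\,dx\Big)dW^1_s .
\]
Let $[M]$ be its quadratic variation over $[4^{-j},t]$. Stopping when
$M\ge N$ and using Doob's inequality, we get
\begin{equation}\label{tight}
\PP\big([M]>N^4\big)\le N^{-1}+N^{-2}\qquad\mbox{for all }j\mbox{ and }N\ge1 .
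\end{equation}

For $s\in I_i$ with $i_0\le i<j$, put
\[
w(s)=|\partial_1\sigma(s,y)|,\qquad\bar w(s)=\frac{c_0\omega(r_i)}{r_i},
\qquad Y_s=\frac1{r_i}\int|x-y|\,u(s,x)\,dx .
\]
Then $w\le\bar w$, and
\[
\Big|\int u\,\partial_1\sigma\,dx\Big|\ge wM_s-\bar wY_s .
\]
By (\ref{first}), $\EE Y_s\le C\theta_i$. The choice of $\phi$ gives
\[
\beta_i:=\int_{I_i}\bar w^2ds=\frac34c_0^2\theta_i^2\omega(r_i)^2,\qquad
\int_{I_i}w^2ds=\frac{\beta_i}2 .
\]
By (\ref{diverge}), $S_j:=\sum_{i_0\le i<j}\beta_i\to\infty$.

Fix $\zeta\in(0,1)$, and let $E_j$ be the event that $M_s>\zeta$ for all
$s\in[4^{-j},t]$. We have $(z-z')_+^2\ge z^2-2zz'$ for $z,z'\ge0$. Hence, on
$E_j$,
\[
[M]\ge\frac{\zeta^2S_j}2-2\int_{4^{-j}}^{4^{-i_0}}\bar w^2Y_s\,ds .
\]
The last integral has expectation at most
$C\sum_{i_0\le i<j}\beta_i\theta_i=o(S_j)$. Together with (\ref{tight}), this
shows that $\PP(E_j)\to0$. Stopping at the first time at which $M\le\zeta$,
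we also get $\EE[M_t;E_j^c]\le\zeta$. Therefore
\[
\limsup_{j\to\infty}\PP\big(M_t>\sqrt\zeta\big)\le\sqrt\zeta .
\]
As $\zeta$ is arbitrary, the lemma follows. \qed

{\em Proof of Theorem \ref{main} iii):} Fix $t>0$, and let
$\Pi_j(dx\,dy)=u_{j,y}(t,x)\,dx\,dy$. For $\psi,f\in C_c(\RR^d)$, linearity
and (\ref{energy}) give
\[
\int\psi(x)f(y)\,\Pi_j(dx\,dy)=\int\psi\,u^{\eta_j*f}(t)\,dx
\longrightarrow\int\psi\,u^f(t)\,dx\qquad\mbox{in }L^2(\Omega).
\]
Choose a countable dense family of test functions which contains a cutoff
function for each ball of integer radius about the origin. Along a
subsequence the convergence holds almost surely for all $\psi,f$ in this
family. Hence $\Pi_j$ converges vaguely, along this subsequence, to a random
Radon measure $\Pi$. For all $\psi,f\in C_c(\RR^d)$,
\begin{equation}\label{Pi}
\int\psi(x)f(y)\,\Pi(dx\,dy)=\int\psi\,u^f(t)\,dx\qquad\mbox{a.s.}
\end{equation}
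In particular, $\EE\,\Pi(dx\,dy)=\varphi_{2t}(x-y)\,dx\,dy$.

Equation (\ref{example}) has no lower order terms, so $0\le f\le1$ implies
$0\le u^f\le1$ by the maximum principle \cite{Kr}. The first marginal of
$\Pi$ is thus at most Lebesgue measure. Its expectation is Lebesgue measure,
so the two agree almost surely. We can therefore write
$\Pi(dx\,dy)=dx\,P_t(x,dy)$, where $P_t$ is a probability kernel. By
(\ref{Pi}), this kernel represents $u^f(t)$.

Let $\pi_t$ be the second marginal of $\Pi$. Its expectation is Lebesgue
measure, so it is a Radon measure almost surely. By (\ref{Pi}) and Lemma
\ref{mass}, for every $y$,
\[
(\eta_j*\pi_t)(y)=\int u_{j,y}(t,x)\,dx\longrightarrow0
\qquad\mbox{in probability}.
\]
On the other hand, by the differentiation theorem for measures,
$\eta_j*\pi_t$ converges Lebesgue a.e.\ to the density of the absolutely
continuous part of $\pi_t$. By Fubini's theorem this density vanishes almost
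surely. Thus $\pi_t$ is carried by a random set of Lebesgue measure zero, and
the same set carries $P_t(x,\cdot)$ for a.e.\ $x$.

If a fundamental solution existed, (\ref{rep}) and (\ref{Pi}) would give
$\Pi=\Gamma(t,x;0,y)\,dx\,dy$. This is impossible, because $\Pi$ is nonzero
and singular. \qed

\end{document}
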